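# Nonlinear Phase Gates to All Orders in the Lamb-Dicke Parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct nonlinear phase gates for a trapped ion analytically, without expanding the ion-laser interaction. Two multi-tone pulses give a cubic gate with ground-state infidelity below $2.4\times10^{-5}$, and four keep it below $8.4\times10^{-5}$ on all coherent states with $|\alpha|\le1$. A recent nine-pulse protocol reaches $1.4\times10^{-4}$ and $3.1\times10^{-2}$ in these tests. If the trap is opened during the pulses, shaped pulses of bounded Rabi frequency and squeezing implement any gate of degree $j\ge3$ with error $\varepsilon$ in time $O(\log^{j/4}(1/\varepsilon))$. This is below the lower bound $\Omega(\log^{(j-1)/2}(1/\varepsilon))$ for sequences of linear Rabi pulses. Two Painlevé II pulses give the cubic gate exactly in the long-pulse limit.

---

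A nonlinear phase gate completes the Gaussian operations to a universal continuous-variable gate set [1]. In trapped ions it is usually assembled from spin-dependent forces in the Lamb-Dicke (LD) regime, by Fourier synthesis or quantum signal processing [2,3]. A cubic gate made of 14 such pulses was recently demonstrated [4]. Yang *et al.* [5] have nearly settled the cost of this approach. They reach error $\varepsilon$ for a gate of degree $j$ and strength $\zeta$ in time $O(\log^{(j-1)/2+o(1)}(1/\varepsilon))$. They also prove that any sequence of Rabi pulses on the gate quadrature needs time $\Omega(\zeta\log^{(j-1)/2}(1/\varepsilon))$.

Kasri, Park and Filip [6] proposed to use the nonlinearity of the light field itself. They optimized nine two-tone pulses on the first three sidebands numerically. Their cubic gate has fidelity $0.99986$ on the ground state, but the uncancelled higher orders reduce it to $0.969$ on coherent states with $|\alpha|=1$.

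Here we choose drives under which all orders sum to a function of a single quadrature. The dynamics can then be solved, and the errors bounded rigorously. Our first protocol works in the model of Ref. [6] and improves its pulse count and fidelity. Our second protocol also switches the trap off during the pulses, and improves the time scaling of Ref. [5] in both $\varepsilon$ and $\zeta$.

Our target is $e^{i\zeta\hat X^j}$ with $j\ge3$, where $\hat X=(\hat a+\hat a^\dagger)/\sqrt2$ and $[\hat X,\hat P]=i$. In a trap of frequency $\nu$, the interaction Hamiltonian is [7]

$$
H=f(t)\,\hat\sigma^+e^{i\kappa\hat X_{\nu t}}+\text{H.c.},\qquad \hat X_\theta=\hat X\cos\theta+\hat P\sin\theta . \tag{1}
$$

Here $\hat\sigma^+=|e\rangle\langle g|$, $f$ is the complex drive, and $\kappa=\sqrt2\eta$ with $\eta$ the fixed LD parameter. Gaussian gates are supplied by electric fields and parametric trap modulation [8], an option also considered in Ref. [6]. We treat them as ideal.

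Write $e^{i\kappa\hat X_\theta}=\sum_n\mathcal D_ne^{in\theta}$. In the rotating-wave approximation, the tone $e^{-in\nu t}$ selects $\mathcal D_n$. Evaluating the series at $\theta=0$ and $\theta=\pi$ gives

$$
\sum_{n\ \rm odd}\mathcal D_n=i\sin\kappa\hat X,\qquad \sum_{n\ \rm even}\mathcal D_n=\cos\kappa\hat X. \tag{2}
$$

We therefore drive a comb of sidebands $|n|\le n_c$, with $n$ and $n_c$ odd for $j=3$ and even for $j=4$. All tones have amplitude $\Omega/4$, which matches the sideband Hamiltonians of Ref. [6], and a common phase. Since $\mathcal D_{-n}^\dagger=(-1)^n\mathcal D_n$, this phase can be chosen so that

$$
H=\pm\frac\Omega4\,\hat\sigma_y\hat\Sigma_{n_c},\qquad \hat\Sigma_{n_c}\to\cos(\kappa\hat X-j\pi/2)\quad(n_c\to\infty), \tag{3}
$$

where $\hat\Sigma_{n_c}$ is the truncated sum, multiplied by $i$ in the odd case. A qubit in the state $|+\rangle_y$ stays there, and a pulse of duration $4|A|/\Omega$ applies $e^{iA\hat\Sigma_{n_c}}$ to the motion.

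Squeezing tunes the wave number of this potential. Fix $k_0>0$, and let $\hat S_l^\dagger\hat X\hat S_l=s_l\hat X$ with $s_l=lk_0/\kappa$. Our $m$-pulse circuit, with $l=1$ applied first, is

$$
C_m=e^{iQ(\hat X)}\prod_{l=1}^m\hat S_l^\dagger e^{iA_l\hat\Sigma_{n_c}}\hat S_l,\qquad
A_l=\frac{j!\,\zeta\,c_l\,e^{l^2k_0^2/4}}{(lk_0)^j},\qquad
c_l=2(-1)^{l-1}\frac{\binom{2m}{m-l}}{\binom{2m}{m}} . \tag{4}
$$

With $\mu=\sum_lc_l/(lk_0)^2$, the closing Gaussian gate has $Q=\zeta(\frac32+6\mu)x$ for $j=3$ and $Q=\zeta(3+12\mu)x^2$ for $j=4$.

*Fidelity of the cubic and quartic gates.*—The circuit has two errors, one from the finite number of pulses and one from the finite comb. Appendices A and B bound them.

**Theorem 1.** *Let $j\in\{3,4\}$, $d=2m+j$ and $mk_0^2<12$. On the coherent state $|\alpha\rangle$, the circuit (4) implements $e^{i\zeta\hat X^j}$ with fidelity $F\ge1-(\mathcal E+\delta)^2$, where*

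$$
\mathcal E^2=\frac{\big[j!\,\zeta\,(m!)^2k_0^{2m}\big]^2\,\mathcal L_d\big(-4(\mathrm{Re}\,\alpha)^2\big)}{2^d\,d!\,(1-mk_0^2/12)^{d+1/2}}, \tag{5}
$$

$$
\delta=\frac{2\mathcal A}{1-e^{-2}}\exp\Big[-n_c-2+\frac{\kappa^2\sinh2}{4}+\mathcal A\sinh(\kappa\lambda)+\sqrt2|\alpha|\lambda s_*+\frac{\lambda^2s_*^2}{2}\Big]. \tag{6}
$$

*Here $\mathcal L_d$ is the Laguerre polynomial, $\mathcal A=\sum_l|A_l|$, $\lambda=\kappa\sinh1$ and $s_*=\max_l\max(s_l,1/s_l)$.*

Table 1 evaluates these formulas at the parameters of Ref. [6].

| Gate | Pulses | $k_0$ | $\mathcal A$ | $n_c$ | Squeezing (dB) | Time (ms) | $1-F$, ground state | $1-F$, $\lvert\alpha\rvert\le1$ |
|---|---|---|---|---|---|---|---|---|
| Cubic [6] | 9 (6) | – | – | 3 | 8.1 | 0.80 (0.56) | $1.4\times10^{-4}$ | $3.1\times10^{-2}$ |
| Cubic | 1 | $\kappa$ | 82.2 | 35 | 0 | 1.10 | $3.4\times10^{-4}$ | $9.0\times10^{-2}$ |
| Cubic | 2 | 0.6 | 42.2 | 27 | 9.0 | 0.56 | $2.4\times10^{-5}$ | $2.8\times10^{-2}$ |
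| Cubic | 3 | 0.6 | 48.8 | 31 | 12.6 | 0.65 | $1.4\times10^{-6}$ | $5.7\times10^{-3}$ |
| Cubic | 4 | 0.5 | 88.7 | 41 | 13.5 | 1.18 | $8\times10^{-9}$ | $8.4\times10^{-5}$ |
| Quartic [6] | 2 | – | – | 4 | – | – | $5\times10^{-3}$ | – |
| Quartic | 1 | 0.6 | 50.7 | 28 | 3.0 | 0.68 | $1.3\times10^{-4}$ | $7.2\times10^{-2}$ |

**Table 1.** Gates with $\eta=0.3$, $\Omega=0.3\,\mu\mathrm s^{-1}$, and $\zeta=1$ (cubic) or $1/4$ (quartic). Our infidelities are upper bounds from Theorem 1, with $\delta<10^{-5}$ in every row. Our times are the laser times $4\mathcal A/\Omega$. The rows marked [6] are the simulated values of that work, with its worst reported input in the last column and its costs under parametric squeezing in parentheses. Our quartic gate also needs the strong closing shear $Q\approx9.08x^2$.

Two pulses already improve both the ground-state and the worst-case fidelity of Ref. [6], in the same laser time. With four pulses, the bound over the whole disc $|\alpha|\le1$ lies below the ground-state infidelity of the nine-pulse gate. This circuit also improves on the longer, $1.5$ ms solution of Ref. [6], which has infidelity $2.5\times10^{-5}$ at $\alpha=0$ and $8\times10^{-4}$ at $\alpha=i$.

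The choice $k_0=1/m$ gives $\mathcal E^2\le C^d/d!$, with $C$ depending only on $\zeta$ and $\alpha$. Hence $O(\log(1/\varepsilon)/\log\log(1/\varepsilon))$ comb pulses suffice for error $\varepsilon$.

*Shaped pulses in an open trap.*—The duration of (4) is proportional to $\zeta$, because the laser supplies the phase directly. A faster gate lets the free motion supply it. Suppose that the confinement of the mode is switched off during a pulse, so that

$$
H=\frac\nu2\hat P^2+\big[f(t)\,\hat\sigma^+e^{i\kappa\hat X}+\text{H.c.}\big]. \tag{7}
$$

We make no LD expansion and no motional rotating-wave approximation.

In the interaction picture the exponential becomes $e^{i\kappa(\hat X+\nu t\hat P)}$, with $t=0$ at the pulse centre. Gaussian gates before and after the pulse undo the free flight and map $(\hat X,\hat P)$ to $(-\hat P/s,\,s\hat X)$. With $k=\kappa\nu st$ and $u=\kappa/s$, the coupling is then

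$$
\hat\sigma^+e^{i(k\hat X-u\hat P)}=W\,\hat\sigma^+e^{ik\hat X}\,W^\dagger,\qquad W=e^{-iu\hat\sigma_z\hat P/2}. \tag{8}
$$

The operator $W$ is constant in time. For the drive $f=i\dot k\,q(k)$, the pulse therefore applies $W\,\mathsf U(\hat X)\,W^\dagger$. In the basis $(e,g)$, the matrix $\mathsf U$ is the propagator of

$$
\partial_k\mathsf U=\begin{pmatrix}0&q\,e^{ikx}\\-\bar q\,e^{-ikx}&0\end{pmatrix}\mathsf U,\qquad
\mathsf U=\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix}. \tag{9}
$$

This is the Zakharov-Shabat scattering problem [9].

Between pulses with the same $s$, the factors $W$ cancel. We start in $|g\rangle$ and aim to end in $|e\rangle$, so the two outer factors are plain displacements, each removed by $e^{iu\hat P/2}$. It remains to make the upper right entry of $\mathsf U_M\cdots\mathsf U_1$ equal to the target phase. Appendix C constructs the pulses from linear integral equations, without optimization.

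**Theorem 2.** *Fix a real polynomial $V$ of degree $j\ge3$ and a drive strength $f_0>0$. Let $\zeta\ge1$, $0<\varepsilon<1/2$, $N\ge0$ and $\Lambda=N+\ln(\zeta/\varepsilon)$. There is a sequence of $M$ pulses (7) and $M+1$ Gaussian gates that maps $|g\rangle|\psi\rangle$ to $|e\rangle e^{i\zeta V(\hat X)}|\psi\rangle$ with norm error at most $\varepsilon$, for every normalized $\psi$ with at most $N$ phonons. The total pulse duration is*

$$
T\le C\sqrt\zeta\,\Lambda^{j/4}/f_0, \tag{10}
$$

*where $C$ depends only on $V$. The sequence can be chosen in either of two ways:*

*(a) $M=2$, and the root-mean-square of $|f|$ is at most $f_0$;*

*(b) $M=O(\zeta^{1/4}\Lambda^{j/8})$, and $|f(t)|\le f_0$ at all times.*

*Each Gaussian gate has squeezing parameter $O(\log(\zeta\Lambda))$ and bounded displacement.*

A parametric drive of fixed strength produces the squeezing parameter $r$ in a time proportional to $r$. The Gaussian gates thus take time $O(M\log(\zeta\Lambda))$, and the whole gate, with all controls bounded, takes time $O(\sqrt\zeta\,\Lambda^{j/4})$.

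The inputs and the error norm are those of Ref. [5], and no postselection is needed. The exponent of $\log(1/\varepsilon)$ falls from $1$ to $3/4$ for the cubic gate, and from $3/2$ to $1$ for the quartic gate. The dependence on the strength falls from $\zeta$ to $\sqrt\zeta$, up to logarithms.

The square root is the familiar time-bandwidth gain of a chirped pulse. The gate must be accurate for $|x|\le L\sim\sqrt\Lambda$, and $k$ must sweep a range $K\sim\zeta L^{j-1}$. Each value of $x$ is rotated by only a bounded angle, so $\int|q|^2dk\sim L$ and the pulse area is of order $\sqrt{KL}$. Squeezing makes the sweep fast enough for this area to set the time.

*Exact cubic gate.*—For the cubic gate, the ideal pulse is a classical special function. Let $v$ be the solution of the Painlevé II equation

$$
v''(y)=y\,v-2v^3,\qquad v(y)\sim\mathrm{Ai}(y)\quad(y\to+\infty). \tag{11}
$$

**Theorem 3.** *Let $\zeta>0$, $\gamma=(3\zeta)^{1/3}$ and $q(k)=\gamma^{-1}v(-k/\gamma)$ for $|k|\le K$. As $K\to\infty$, two identical pulses of this shape map $|g\rangle|\psi\rangle$ to $|e\rangle e^{i\zeta\hat X^3}|\psi\rangle$ for every motional state $\psi$.*

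Each pulse is a $\pi/2$ rotation about an equatorial axis whose azimuth is set by $\zeta x^3$ (Appendix D). The result does not depend on $\eta$, and the input needs no energy constraint.

*Discussion.*—Both protocols build on known ideas. Sinusoidal potentials from stroboscopic driving appear in Ref. [10], and polynomial phases are composed from sinusoids in Refs. [2,3,11]. Higher sideband orders are shaped with several LD parameters in Ref. [12], and squeezing is used to rescale a native nonlinearity in Refs. [6,13]. To these we add the explicit comb circuit and its error bound.

Doppler-selective pulses are standard in atom optics [14]. Pulse design by inverse scattering is used in magnetic resonance [15] and fibre optics [16], and its discrete version underlies quantum signal processing [17]. The link between Painlevé II and a cubic scattering phase comes from the modified Korteweg-de Vries equation [18,19]. To our knowledge, its use as a gate and the scaling (10) are new.

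Theorem 2 is consistent with the lower bound of Ref. [5], which allows only Rabi pulses. Squeezing would amplify a Rabi force as well, but a laser-generated force is linear only within the LD regime, which the amplified state leaves. The Doppler shift in (7) is linear in $\hat P$ at every amplitude.

The improvements have costs. A comb has $n_c+1$ tones, so its mean-square drive is $(n_c+1)/2$ times that of a two-tone pulse with the same $\Omega$. Theorem 1 relies on the rotating-wave approximation, as Ref. [6] does. Theorem 2 is asymptotic, and we do not claim that its exponent is optimal. The free flight also stretches the wave packet by a factor of order $K/\kappa$, which is demanding at $\zeta=1$. We have not included heating, dephasing or spectator modes.

*Conclusion.*—Keeping the full ion-laser interaction makes nonlinear phase gates analytically solvable. Sideband combs give cubic and quartic gates with fewer pulses than optimized two-tone sequences, and with higher, proven fidelities. Shaped pulses in an open trap give every polynomial phase gate asymptotically faster than any Rabi sequence on the gate quadrature. The next step is to optimize both protocols under motional noise.

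## Appendix A: Error of the sinusoidal phase

For an infinite comb, the circuit (4) equals $e^{i[Q(\hat X)+\Theta(\hat X)]}$, with $\Theta(x)=\sum_lA_l\cos(lk_0x-j\pi/2)$. Let $E=\zeta x^j-\Theta-Q$. The norm error on $|\alpha\rangle$ is at most $\|E(\hat X)|\alpha\rangle\|$, and a constant may be added to $Q$ as a global phase.

Let $p(x)=e^{-x^2}/\sqrt\pi$ and $\tilde E=p*E$. Convolution with $p$ multiplies a sinusoid of wave number $k$ by $e^{-k^2/4}$. It maps $x^3$ to $x^3+\frac32x$ and $x^4$ to $x^4+3x^2+\frac34$. The polynomial $Q$, with a suitable constant, makes $\tilde E$ and its first $j-1$ derivatives vanish at $0$. By the binomial theorem,

$$
\tilde E^{(j)}(x)=j!\,\zeta\Big[1-\sum_lc_l\cos(lk_0x)\Big]=j!\,\zeta\,\frac{4^m}{\binom{2m}{m}}\sin^{2m}\frac{k_0x}{2}.
$$

For complex $z$, the identity $\sin z=z\int_0^1\cos(tz)\,dt$ gives $|\sin z|\le|z|e^{(\mathrm{Im}\,z)^2/6}$. Integrating $j$ times along the segment from $0$ to $z$, we obtain

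$$
|\tilde E(z)|\le\frac{j!\,|\zeta|\,(m!)^2k_0^{2m}}{d!}\,|z|^d\,e^{mk_0^2(\mathrm{Im}\,z)^2/12}. \tag{A1}
$$

The position distribution of $|\alpha\rangle$ is $p(x-x_0)$, with $x_0=\sqrt2\,\mathrm{Re}\,\alpha$. Parseval's identity for Hermite polynomials gives

$$
\|E(\hat X)|\alpha\rangle\|^2=\sum_{n\ge0}\frac{\tilde E^{(n)}(x_0)^2}{2^nn!}=\mathbb E\,|\tilde E(x_0+\xi+i\xi')|^2 .
$$

Here $\xi$ and $\xi'$ are independent centred Gaussian variables of variance $1/4$. The second equality follows from the Taylor series and $\mathbb E|\xi+i\xi'|^{2n}=n!/2^n$.

Now insert (A1). Its exponential changes the weight $e^{-2\xi'^2}$ to $e^{-2(1-mk_0^2/12)\xi'^2}$. Rescaling $\xi'$ restores the weight and costs at most a factor $(1-mk_0^2/12)^{-d-1/2}$. Finally,

$$
\mathbb E|x_0+\xi+i\xi'|^{2d}=\sum_{n=0}^d\binom dn^2\frac{n!}{2^n}\,x_0^{2(d-n)}=\frac{d!}{2^d}\,\mathcal L_d(-2x_0^2).
$$

The norm error is therefore at most $\mathcal E$. For Table 1, $\mathcal L_d(-4)\approx269.5,\ 575.2,\ 1165.9,\ 4250.4,\ 13719.6$ for $d=5,6,7,9,11$.

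## Appendix B: Error of the finite comb

Let $\phi$ be a state of the ideal evolution during pulse $l$. Then $\phi=\hat S_le^{i\Theta_t(\hat X)}|\alpha\rangle$, where $\Theta_t$ is a sum of sinusoids with wave numbers at most $lk_0$ and total amplitude at most $\mathcal A$. By Duhamel's formula, truncating the combs changes the output by at most $\mathcal A\sup_\phi\|(\hat\Sigma_\infty-\hat\Sigma_{n_c})\phi\|$.

The wave function of $\phi$ is entire, with Gaussian decay in every horizontal strip. Hence $\theta\mapsto e^{i\kappa\hat X_\theta}\phi$ is entire and periodic. In

$$
\mathcal D_n\phi=\frac1{2\pi}\int_0^{2\pi}e^{-in\theta}e^{i\kappa\hat X_\theta}\phi\,d\theta,
$$

shift $\theta$ by $-i\,\mathrm{sgn}\,n$. Using $\hat X_{\theta\pm i}=\hat X_\theta\cosh1\pm i\hat X_{\theta+\pi/2}\sinh1$ and the Baker-Campbell-Hausdorff formula, we get

$$
\|\mathcal D_n\phi\|\le e^{-|n|+\kappa^2\sinh(2)/4}\,\max_\theta\|e^{\lambda\hat X_\theta}\phi\|.
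$$

The squeezer turns $\hat X_\theta$ into $\hat Y=s_l\hat X\cos\theta+s_l^{-1}\hat P\sin\theta$, and

$$
e^{\lambda\hat Y}e^{i\Theta_t(\hat X)}=e^{i\Theta_t(\hat X-i\lambda s_l^{-1}\sin\theta)}\,e^{\lambda\hat Y}.
$$

Since $lk_0/s_l=\kappa$, the first factor on the right has norm at most $e^{\mathcal A\sinh(\kappa\lambda)}$. A Gaussian integral gives $\|e^{\lambda\hat Y}|\alpha\rangle\|\le e^{\sqrt2|\alpha|\lambda s_*+\lambda^2s_*^2/2}$. Summing over $|n|=n_c+2,n_c+4,\dots$ yields (6).

The infidelity of pure states is at most their squared distance, which proves Theorem 1. ∎

## Appendix C: Construction of the shaped pulses

### C.1 Inverse scattering

We write $b(x)=\int\hat b(k)e^{ikx}dk$ and use the following standard result [9,15,16]. Let $\hat b$ be smooth and supported in $[-K,K]$, with $\sup|b|<1$. Define $a$ as the boundary value of

$$
a(z)=\exp\Big[\frac1{2\pi i}\int\frac{\ln(1-|b(t)|^2)}{t-z}\,dt\Big],\qquad \mathrm{Im}\,z>0. \tag{C1}
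$$

Then a smooth pulse $q$ supported in $[-K,K]$ has the propagator (9) with these entries, and

$$
\int|q|^2dk=-\frac1{2\pi}\int\ln(1-|b|^2)\,dx. \tag{C2}
$$

The pulse is given by the Marchenko formula. Put $r=b/\bar a$ and $\hat r_k(y)=\hat r(k+y)$, and let $\mathcal H_k$ be the operator on $L^2(0,\infty)$ with kernel $\hat r(k+y+y')$. Then

$$
q(k)=\hat r(k)-\int_0^\infty\hat r_k(y)\,\big[\mathcal H_k^\dagger(1+\mathcal H_k\mathcal H_k^\dagger)^{-1}\hat r_k\big](y)\,dy.
$$

Since $\|\mathcal H_k\|\le\|r\|_\infty$, it follows that

$$
|q(k)|\le|\hat r(k)|+\|r\|_\infty\|r\|_2^2/2\pi. \tag{C3}
$$

### C.2 Window and phase

Below, constants $C$ depend only on $V$. Set $L^2=C_0\Lambda$, with $C_0$ large enough in terms of these constants. Take $M=2$ in case (a) and $M=\lceil(\zeta L^j)^{1/4}\rceil$ in case (b). Put $\rho=\tan(\pi/2M)$, so that $1/M\le\rho\le2/M$.

Choose a constant $c$ such that $V_1=\zeta(V+cL^{j-2}x^2)$ has $V_1''\ge2\zeta L^{j-2}$ on $[-3L,3L]$. We implement $e^{iV_1(\hat X)}$ and remove the quadratic term in the last Gaussian gate.

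Let $V_2$ be the polynomial with $p*V_2=V_1$. Fix a smooth cutoff $\chi$ that equals $1$ on $[-4,4]$ and is supported in $[-5,5]$. Define the entire functions

$$
w=p*\mathbf 1_{[-2L,2L]},\qquad \Phi=p*\big[V_2\,\chi(\cdot/L)\big].
$$

The Gaussian tails of $p$ give:

- $0<w<1$ on the real line, $1-w\le e^{-L^2}$ on $[-L,L]$, and $\int_{|x|>3L}w\le e^{-L^2}$;
- $|\Phi-V_1|+|\Phi''-V_1''|\le C\zeta L^je^{-L^2}$ on $[-3L,3L]$, so $\Phi''\ge\zeta L^{j-2}$ there.

Since $|p(x+iy)|=e^{y^2}p(x)$, in the strip $|\mathrm{Im}\,z|\le1/2$ we also have

$$
|w(z)|\le e^{1/4}w(\mathrm{Re}\,z),\qquad|\Phi'(z)|\le C\zeta L^{j-1},\qquad|w'(z)|\le2e^{1/4}/\sqrt\pi .
$$

The last bound gives $|\mathrm{Im}\,w|\le e^{1/4}/\sqrt\pi$, and hence $\mathrm{Re}(1+\rho^2w^2)>0.47$. Thus $h=-\ln(1+\rho^2w^2)$ is analytic in the strip, with $|h(z)|\le C\rho^2w(\mathrm{Re}\,z)$.

Define $a_0=e^{h/2+i\varphi}$ by (C1), with $h$ in place of the logarithm. On the real line, $\varphi$ is the Hilbert transform of $h/2$. Moving the contour to $\mathrm{Im}\,t=-1/2$ continues $\varphi$ analytically to $|\mathrm{Im}\,z|\le1/4$, where

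$$
M|\varphi|\le CM\rho^2L\le CL. \tag{C4}
$$

### C.3 Ideal sequence

Let $\mathsf R$ be the matrix of the form (9) with $a=e^{h/2}$ and $b=\rho we^{h/2+i\Phi}$, and let $\mathsf Z=e^{i\varphi\sigma_z/2}$. For $l=1,\dots,M$, the matrix $\mathsf U_l^0=\mathsf Z^{2l-M}\mathsf R\,\mathsf Z^{M-2l+2}$ has entries

$$
a=a_0,\qquad b_l^0=\rho w\exp\big[h/2+i\Phi+i(2l-M-1)\varphi\big].
$$

The product telescopes to $\mathsf U_M^0\cdots\mathsf U_1^0=\mathsf Z^M\mathsf R^M\mathsf Z^M$. Its upper right entry is

$$
\beta_0=\sin\big(M\arctan(\rho w)\big)\,e^{i\Phi}.
$$

Because $M\arctan\rho=\pi/2$, we have $|\beta_0-e^{iV_1}|\le C\zeta L^je^{-L^2}$ on $[-L,L]$.

### C.4 Finite pulses and their error

By (C4) and the strip bounds, $|b_l^0(z)|\le e^{C\zeta L^{j-1}}w(\mathrm{Re}\,z)$ for $|\mathrm{Im}\,z|\le1/4$. Shifting the Fourier integral to the edges of this strip gives

$$
|\hat b_l^0(k)|+|\partial_k\hat b_l^0(k)|\le e^{C\zeta L^{j-1}-|k|/4}.
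$$

Put $\hat b_l(k)=\hat b_l^0(k)\,\chi(5k/K)$ with $K=C_1\zeta L^{j-1}$. Since $\zeta L^{j-1}\ge L^2$, a large constant $C_1$ makes $b_l-b_l^0$ smaller than $e^{-L^2}$ in $L^\infty$, $L^2$ and $L^1$. For $L^1$ we use $\|b\|_1\le C(\|b\|_2+\|xb\|_2)$.

As $|b_l^0|\le1/\sqrt2$, we have $|b_l|<3/4$. Section C.1 then provides a pulse $q_l$ with entries $a_l$ and $b_l$.

The Cauchy integral in (C1) is a contraction on $L^2$, and $|a_l|,|a_0|\le1$. Therefore

$$
\|a_l-a_0\|_2\le\|\ln a_l-\ln a_0\|_2\le\big\|\ln(1-|b_l|^2)-h\big\|_2\le Ce^{-L^2}.
$$

All the matrices are unitary, so the upper right entry $\beta$ of $\mathsf U_M\cdots\mathsf U_1$ obeys $\|\beta-\beta_0\|_2\le CMe^{-L^2}$.

Let $\psi$ have at most $N\le L^2/8$ phonons. Then $\|\hat X^n\psi\|^2\le[2(N+n)]^n$. Markov's inequality with $n=\lfloor L^2/8\rfloor$ gives $\Pr(|X|>L)\le2^{-n}$. Also $\|\psi\|_\infty^2\le\|\hat P\psi\|\le L$. The squared norm error is

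$$
2\int|\psi|^2\big(1-\mathrm{Re}\,\beta e^{-iV_1}\big)dx\le4\cdot2^{-n}+C\zeta L^je^{-L^2}+CM\sqrt L\,e^{-L^2}.
$$

This is at most $\varepsilon^2$ when $C_0$ is large.

### C.5 Duration

The pulses last $T=2MK/\dot k$ in total, and $|f|=\dot k|q_l|$. The rate $\dot k=\kappa\nu s$ is set freely by the squeezing.

In case (a), Eq. (C2) gives $\int|q_l|^2dk\le CL$. The mean of $|f|^2$ is thus at most $C\dot k^2L/K$. Setting this bound equal to $f_0^2$ gives $T\le C\sqrt{KL}/f_0$, which is (10).

In case (b), the estimates of C.4 and the Cauchy-Schwarz inequality show that $r_l=b_l/\bar a_l$ is within $C\sqrt L\,e^{-L^2}$ in $L^1$ of

$$
b_l^0/\bar a_0=\omega\,e^{i\Phi},\qquad \omega=\rho w\,e^{i(2l-M)\varphi}.
$$

The Hilbert transform is an isometry, so $\|\varphi'\|_2=\|h'\|_2/2\le C\rho^2$. Using $M\ge L^{3/4}$,

$$
\int_{-3L}^{3L}|\omega'|\,dx\le2\rho+CM\rho^3\sqrt L\le C\rho .
$$

Van der Corput's lemma [20] bounds $|\int_I\omega e^{i(\Phi-kx)}dx|$ by $C(\min_I\Phi'')^{-1/2}(\sup_I|\omega|+\int_I|\omega'|)$. We apply it with $I=[-3L,3L]$. The remaining contributions are exponentially small in $L^2$, so $|\hat r_l|\le C\rho(\zeta L^{j-2})^{-1/2}$.

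Moreover, $\|r_l\|_\infty\le C\rho$ and $\|r_l\|_2^2\le C\rho^2L$. Equation (C3) then gives

$$
|q_l|\le C\rho(\zeta L^{j-2})^{-1/2}+C\rho^3L .
$$

Choose $\dot k$ as $f_0$ divided by this bound. Then $|f|\le f_0$, and

$$
f_0T\le C\Big[\frac{K}{\sqrt{\zeta L^{j-2}}}+\frac{KL}{M^2}\Big]\le C\sqrt{\zeta L^j}.
$$

Finally, fix $f_0$, $\kappa$ and $\nu$. In both cases $s$ is bounded below, so $u$ is bounded. The quantities $s$, $\nu T$ and the closing shear are at most polynomial in $\zeta L$, and so are the entries of the symplectic matrix of each Gaussian gate. Its squeezing parameter is therefore $O(\log(\zeta L))$. This proves Theorem 2. ∎

## Appendix D: Derivation of the exact cubic gate

Theorem 3.1 of Ref. [21], applied to the purely imaginary solution $iv$ with $s_1=1$, states that $\int_{-\infty}^\infty v\,dy=\arctan1=\pi/4$. The same reference records that $v$ exists on the whole line and is $O(|y|^{-1/4})$ as $y\to-\infty$.

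Rescaling $k$ and $x$, we may take $\zeta=1/3$. Then $q(k)=v(-k)$ obeys

$$
q''+kq+2q^3=0. \tag{D1}
$$

As $k\to+\infty$, we have $q=O(k^{-1/4})$ and $q''=O(k^{3/4})$. Taylor's theorem on intervals of length $k^{-1/2}$ then gives $q'=O(k^{1/4})$. As $k\to-\infty$, both $q$ and $q'$ decay faster than exponentially.

Let $\mathsf U(k,x)$ solve (9) with $\mathsf U(-\infty,x)=1$. Put $\mathsf Y=e^{-ix^3\sigma_z/6}\,\mathsf U\,e^{ix^3\sigma_z/6}$ and $\vartheta=kx-x^3/3$. Then $\partial_k\mathsf Y=\mathsf A\mathsf Y$, where $\mathsf A$ and its Lax partner $\mathsf B$ [19] are

$$
\mathsf A=\begin{pmatrix}0&qe^{i\vartheta}\\-qe^{-i\vartheta}&0\end{pmatrix},\qquad
\mathsf B=\begin{pmatrix}-iq^2&-(xq+iq')e^{i\vartheta}\\(xq-iq')e^{-i\vartheta}&iq^2\end{pmatrix}.
$$

The diagonal of the anti-Hermitian matrix $\partial_x\mathsf A-\partial_k\mathsf B+[\mathsf A,\mathsf B]$ vanishes identically. Its upper right entry is $ie^{i\vartheta}(q''+kq+2q^3)$, which vanishes by (D1).

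Hence $\partial_x\mathsf Y-\mathsf B\mathsf Y$ solves the same unitary evolution in $k$ as $\mathsf Y$. It tends to zero as $k\to-\infty$, so $\partial_x\mathsf Y=\mathsf B\mathsf Y$ for all $k$.

Now let $k\to+\infty$ with $x$ in a bounded interval. Let $\Gamma(x)$ be the integral from $0$ to $x$ of the off-diagonal part of $\mathsf B$. That part has amplitude $O(k^{1/4})$ and oscillates as $e^{\pm ikx}$, so integration by parts gives $\Gamma=O(k^{-3/4})$. A second integration by parts gives

$$
\mathsf Y(k,x)-\mathsf Y(k,0)=\Gamma(x)\mathsf Y(k,x)-\int_0^x\big(iq^2\sigma_z+\Gamma\mathsf B\big)\mathsf Y\,dx'=O(k^{-1/2}).
$$

At $x=0$, Eq. (9) integrates directly to $\mathsf Y(k,0)=\exp(i\sigma_y\int_{-\infty}^kq)$, which tends to $e^{i\pi\sigma_y/4}$. Restoring $\zeta$, we find

$$
\mathsf U\to\frac1{\sqrt2}\begin{pmatrix}1&e^{i\zeta x^3}\\-e^{-i\zeta x^3}&1\end{pmatrix},\qquad
\mathsf U^2\to\begin{pmatrix}0&e^{i\zeta x^3}\\-e^{-i\zeta x^3}&0\end{pmatrix}.
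$$

Starting the pulse at $-K$ changes $\mathsf U$ by at most $\int_{-\infty}^{-K}|q|\,dk$, which tends to zero. Dominated convergence then gives convergence in norm on every $\psi$, proving Theorem 3. ∎
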